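\documentclass[11pt,letterpaper]{article}

\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[ruled,linesnumbered]{algorithm2e}
\usepackage{times}
\usepackage{hyperref}

\newcommand{\eps}{\varepsilon}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Unif}{\mathrm{Unif}}
\newcommand{\dinf}{\mathrm{d}_\infty}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{Infinity-Distance Sampling from Log-Concave Distributions:\\ A Short Proof via Stretch Steps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\pi\propto e^{-f}$ be a distribution on a polytope in $\mathbb{R}^d$, with $f$ convex and Lipschitz. Mangoubi and Vishnoi proved that one can sample from a density that is within a factor $e^{\pm\eps}$ of $\pi$ at every point, in time logarithmic in $\frac1\eps$. We give a short proof of their theorem. We follow the Dikin walk by a fixed number of Metropolis steps, each of which dilates the current point about a random point of an inscribed ball. These steps preserve $\pi$ exactly, and a single inequality shows that they reduce the pointwise error geometrically once the total variation error is small. The proof also sharpens the theorem: the running time bound holds on every execution, and its term $d\log\frac1\eps$ becomes $\log\frac1\eps$.
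\end{abstract}

\section{Introduction}

Given a convex body $K\subseteq\mathbb{R}^d$ and a convex function $f:K\to\mathbb{R}$, one often needs a random point whose distribution $\nu$ approximates the log-concave distribution $\pi\propto e^{-f}$. The error is usually measured in total variation (TV) distance. This is too weak for pure differential privacy, which constrains the probability of every event, however rare. To implement the exponential mechanism \cite{MT07}, one asks for a bound on the infinity-distance
$$\dinf(\nu,\pi):=\sup_{x\in K}\left|\log\frac{\nu(x)}{\pi(x)}\right|.$$

{\bf Related works.}
Several Markov chains reach TV error $\delta$ in time polylogarithmic in $\frac1\delta$, among them hit-and-run \cite{LV06} and, on polytopes, the Dikin walk \cite{KN12,NR17,MV22b}. The first samplers with $\dinf$ bounds \cite{HT10,BST14} walk on a grid and take time polynomial in $\frac1\eps$.

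Mangoubi and Vishnoi \cite{MV22} reduced this dependence to $\log\frac1\eps$, and their work is the closest to ours. They add noise to a TV-accurate sample, dilate it slightly, and start over if the result is not accepted; after too many failures they return a point of an inscribed ball. These operations change the target distribution. Their analysis, in four lemmas and two corollaries, controls the geometry near the boundary, the acceptance probability, the number of attempts, and the output density from below and from above.

A later line of work \cite{KZ25,KV25} obtains R\'enyi-infinity guarantees for the proximal sampler, with much better dependence on $d$. It relies on log-Sobolev inequalities and annealing, allows a small probability of failure, and bounds the expected number of queries. Another line \cite{LMWRB24,LWMW25} obtains pure privacy by adding noise to an approximate sample, without aiming at a $\dinf$ bound to $\pi$.

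{\bf Our contributions.}
We prove the main result of \cite{MV22} (Theorem \ref{thm:main}) using only Markov chains that preserve $\pi$. There is then no bias to estimate, no conditioning on success, no random running time and no fallback output. What remains is a detailed balance identity (Lemma \ref{lem:rev}) and one inequality (Lemma \ref{lem:key}), which gives the upper and lower density bounds together. The only outside result we use is the mixing bound for the Dikin walk \cite{NR17}, on which \cite{MV22} also relies.

The ingredients have precedents. Our outward proposal is the noise-and-dilation map of \cite{MV22}; we pair it with its inverse and add a Metropolis filter. This produces a variant of the stretch move of Goodman and Weare \cite{GW10}, with the usual acceptance rule for deterministic proposals \cite{Tie98}. Kook and Zhang \cite{KZ25} also derive pointwise bounds from the behavior of a reversible chain at its worst starting point. Lemma \ref{lem:key} is an inequality of Doeblin--Fortet type \cite{DF37}, and separating accepted from rejected moves is standard in the spectral theory of Metropolis chains; see \cite{DLM11,HL16}. Our observation is that stretching about a random point of an inscribed ball satisfies such an inequality with the dimension-free rate $\frac34$, and that this suffices for the theorem.

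\section{Results}

Throughout, $K$ is a convex body that lies in some ball of radius $R$ and contains a given ball $B=B(a,r)$. The function $f:K\to\mathbb{R}$ is $L$-Lipschitz, and the density $\pi\propto e^{-f}$ is extended by zero outside $K$. As in the proofs of \cite{MV22}, we take $0<\eps\le1$ and count operations on real numbers. We write $\omega$ for the exponent of matrix multiplication.

\begin{theorem}[Main result]\label{thm:main}
Suppose that $K=\{x:Ax\le b\}$ with $A\in\mathbb{R}^{m\times d}$ and $b\in\mathbb{R}^m$, and that $f$ is convex. Given $A,b,a,r,R,L,\eps$ and a value oracle for $f$, Algorithm \ref{alg:main} outputs a point of $K$ whose distribution $\nu$ satisfies $\dinf(\nu,\pi)<\eps$. On every execution it uses $O(T)$ evaluations of $f$ and $O(T\times md^{\omega-1})$ arithmetic operations, where
$$T=(m^2d^3+m^2dL^2R^2)\times\left[LR+d\log\frac{2dR}{r}+\log\frac1\eps\right].$$
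\end{theorem}

\noindent
This implies Theorem 2.1 of \cite{MV22}, in which the bracket is $LR+d\log\frac{Rd+LRd}{r\eps}$ and the cost carries an additional random factor with a geometric tail.

The algorithm and its analysis use two quantities, neither of which depends on $\eps$:
$$\Delta:=\frac{1}{2(d+2LR)},\qquad\qquad w:=\left(\frac Rr\right)^d e^{2LR}.$$

\begin{algorithm}[H]
\caption{Dikin walk followed by stretch steps}\label{alg:main}
\KwIn{The polytope $K$, the ball $B\subseteq K$, an oracle for $f$, and $t,N\in\mathbb{N}$ (set in Section \ref{sec:main}).}
\KwOut{A point $x\in K$.}
Draw $x\sim\Unif(B)$ and update it by $t$ steps of the Dikin walk\;
\For{$i=1,\dots,N$}{
Draw $u\sim\Unif(B)$ and $\lambda\sim\Unif\{1-\Delta,\ \frac1{1-\Delta}\}$ independently\;
$y\leftarrow u+\lambda(x-u)$\;
If $y\in K$, set $x\leftarrow y$ with probability $\min\{1,\ \lambda^d e^{f(x)-f(y)}\}$\;
}
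Return $x$\;
\end{algorithm}

\medskip\noindent
We call one iteration of the loop a \emph{stretch step}. The \emph{relative error} of a density $\mu$ on $K$ is the function $\frac\mu\pi-1$. We write $\|\cdot\|_\infty$ for the supremum norm on $K$, and $\|\cdot\|_1,\|\cdot\|_2$ for the norms of $L^1(\pi),L^2(\pi)$. Thus $\|\frac\mu\pi-1\|_1=2\|\mu-\pi\|_{\mathrm{TV}}$.

\begin{theorem}[From TV bounds to pointwise bounds]\label{thm:stretch}
Let $\mu$ be a bounded probability density on $K$. After $N$ stretch steps started from $\mu$, the current point has a density $\nu$ with
$$\left\|\frac\nu\pi-1\right\|_\infty\le\left(\frac34\right)^N\left\|\frac\mu\pi-1\right\|_\infty+4w\Delta^{-d}\left\|\frac\mu\pi-1\right\|_1.$$
\end{theorem}

\begin{remark}[General convex bodies]
Theorem \ref{thm:stretch} does not require $K$ to be a polytope or $f$ to be convex, and a stretch step accesses $K$ through one membership query. It does evaluate $f$, which the converter in Theorem 2.2 of \cite{MV22} does not. For completeness, Appendix \ref{sec:converter} gives a short proof of that result too. It is not needed for Theorem \ref{thm:main}.
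\end{remark}

\paragraph{Applications to differential privacy.}
Suppose that an $\eps$-differentially private mechanism samples from a density $\pi$ as in Theorem \ref{thm:main}, where only $f$ depends on the data. Using Algorithm \ref{alg:main} in place of exact sampling changes every probability by a factor of at most $e^{\eps}$. The result is therefore $3\eps$-differentially private, and the expectation of any nonnegative loss grows by a factor of at most $e^\eps$. This is how the sampler enters the applications in \cite{MV22} to empirical risk minimization and low rank approximation. Our number of steps is fixed in advance, so it reveals nothing about the data.

\section{Proof overview}

{\bf Tracking the relative error.}
One step of a chain that is reversible for $\pi$ replaces the relative error $g$ by the function
$$x\mapsto\mathbb{E}[\,g(X_1)\mid X_0=x\,].$$
A TV bound says that $|g|$ is small on average. To make it small everywhere, we want a step that, from \emph{every} $x\in K$, has a constant probability of averaging $g$ over a set that is not too small. The Dikin walk fails this test because its steps shrink near the boundary, as noted in \cite{MV22}. The ball walk fails because, at a corner of a cube, it moves with probability only $2^{-d}$.

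\smallskip\noindent
{\bf Leaving a corner.}
Move $x$ a fraction $\Delta$ of the way towards a uniform point of $B$. The result lies in $K$ by convexity, and it is uniform on a ball of radius $\Delta r$, wherever $x$ is. To make this move reversible, we propose it and its inverse equally often and apply the Metropolis rule. For our choice of $\Delta$, the inward move is accepted at least half the time. Each step thus keeps at most $\frac34$ of the largest error and adds a term proportional to the TV error. The factor $w\Delta^{-d}$ in that term is exponentially large, but the length of the Dikin walk depends only on its logarithm.

\section{Proofs of Theorem \ref{thm:stretch} and Theorem \ref{thm:main}}

We begin with two elementary facts. First, $f$ varies by at most $2LR$ on $K$, and $\max\pi\ge1/\Vol(K)$. Hence
\begin{equation}\label{eq:floor}
\frac1{\Vol(B)}\le\frac{(R/r)^d}{\Vol(K)}\le w\,\pi(x)\qquad\forall x\in K.
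\end{equation}
Second, let $Q$ be a Markov kernel on $K$ that is \emph{reversible}, meaning that the measure $\pi(\dd x)Q(x,\dd y)$ is symmetric. For bounded measurable $g$, write $Qg(x):=\int g(y)\,Q(x,\dd y)$. Symmetry gives $\int(Q\phi)(1+g)\,\dd\pi=\int\phi\,(1+Qg)\,\dd\pi$ for every bounded $\phi$. In other words, \emph{one step of $Q$ turns relative error $g$ into relative error $Qg$}. Since $|Qg|\le Q|g|$ and $\pi$ is stationary, we also have
\begin{equation}\label{eq:nonexp}
\|Qg\|_\infty\le\|g\|_\infty\qquad\text{and}\qquad\|Qg\|_1\le\|g\|_1.
\end{equation}

\subsection{Analyzing the stretch step; proof of Theorem \ref{thm:stretch}}

Let $S$ be the Markov kernel of one stretch step.

\begin{lemma}\label{lem:rev}
$S$ is reversible.
\end{lemma}

\begin{proof}
Fix $u$. If the factor $\lambda$ sends $x$ to $y=u+\lambda(x-u)$, then the equally likely factor $\frac1\lambda$ sends $y$ to $x$. As $\dd y=\lambda^d\,\dd x$,
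$$\tfrac12\min\{\pi(x),\ \lambda^d\pi(y)\}\,\dd x=\tfrac12\min\{\pi(y),\ \lambda^{-d}\pi(x)\}\,\dd y.$$
When the current point has distribution $\pi$, the left side is the mass of accepted moves from $x$ to $y$, and the right side is the mass of accepted moves from $y$ to $x$. Rejected moves put mass only on the diagonal. So the kernel is reversible for each $u$, and hence so is its average $S$.
\end{proof}

\begin{lemma}\label{lem:key}
For every bounded measurable $g:K\to\mathbb{R}$,
$$\|Sg\|_\infty\le\tfrac34\|g\|_\infty+w\Delta^{-d}\|g\|_1.$$
\end{lemma}

\begin{proof}
Consider a step from any $x\in K$. If $\lambda=1-\Delta$, then $y=(1-\Delta)x+\Delta u$ lies in $K$ by convexity, and is within distance $2R\Delta$ of $x$. This proposal is accepted with probability at least
$$(1-\Delta)^de^{-2LR\Delta}\ge1-(d+2LR)\Delta=\tfrac12.$$
The step is therefore rejected with probability at most $\frac34$.

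For either value of $\lambda$, the proposal $y$ is uniform on the ball $\lambda x+(1-\lambda)B$, and $|1-\lambda|\ge\Delta$. Its density is thus at most $\Delta^{-d}/\Vol(B)$, which by \eqref{eq:floor} is at most $w\Delta^{-d}\pi$ on $K$. Separating rejected from accepted moves, we get
\[
|Sg(x)|\le\tfrac34|g(x)|+\mathbb{E}\big[\,|g(y)|\,;\ y\in K\,\big]\le\tfrac34\|g\|_\infty+w\Delta^{-d}\|g\|_1.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stretch}]
Let $g=\frac\mu\pi-1$. By Lemma \ref{lem:rev}, the relative error after $k$ steps is $S^kg$, and $\|S^kg\|_1\le\|g\|_1$ by \eqref{eq:nonexp}. Lemma \ref{lem:key} then gives
$$\|S^{k+1}g\|_\infty\le\tfrac34\|S^kg\|_\infty+w\Delta^{-d}\|g\|_1.$$
Iterating, and using $\sum_{k\ge0}(\frac34)^k=4$, proves the theorem.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

We use the following mixing bound, which controls the error only in mean square.

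\begin{theorem}[Narayanan and Rakhlin \cite{NR17}]\label{thm:dikin}
Let $K$ and $f$ be as in Theorem \ref{thm:main}. Let $P$ be the kernel of the lazy Dikin walk for $\pi$, with the logarithmic barrier and step size $\rho=\min\{\frac1d,\frac1{LR}\}$. Then $P$ is reversible, and every bounded $g$ with $\int g\,\dd\pi=0$ satisfies
$$\|P^tg\|_2\le e^{-t/\kappa}\|g\|_2,\qquad\text{where }\kappa=C(m^2d^3+m^2dL^2R^2)$$
and $C$ is a universal constant.
\end{theorem}

\noindent
In the arXiv version of \cite{NR17}, this is Lemma 4 (the conductance is $\Omega(\rho/(m\sqrt d))$) combined with Theorem 2 (due to Lov\'asz and Simonovits \cite{LS93}). The step size is that of their Sufficient Condition 2, after rescaling so that $R=1$. On the null set $\partial K$ we let the walk stay put. A step evaluates $f$ once and forms and factors the Hessian of the barrier, which takes $O(md^{\omega-1})$ arithmetic operations.

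\begin{proof}[Proof of Theorem \ref{thm:main}]
Run Algorithm \ref{alg:main} with
$$t=\left\lceil\kappa\log\frac{16w^2\Delta^{-d}}{\eps}\right\rceil,\qquad N=\left\lceil4\log\frac{4w}\eps\right\rceil.$$

\noindent{\bf Bounding the infinity-distance.}
The relative error $g_0$ of $\Unif(B)$ has mean zero under $\pi$, and $\|g_0\|_\infty\le w$ by \eqref{eq:floor}. After the Dikin walk the relative error is $g=P^tg_0$. By \eqref{eq:nonexp} and Theorem \ref{thm:dikin},
$$\|g\|_\infty\le w\qquad\text{and}\qquad\|g\|_1\le\|g\|_2\le we^{-t/\kappa}.$$
Theorem \ref{thm:stretch} now gives
$$\left\|\frac\nu\pi-1\right\|_\infty\le we^{-N/4}+4w^2\Delta^{-d}e^{-t/\kappa}\le\frac\eps4+\frac\eps4.$$
Since $e^{-\eps}<1-\frac\eps2$ and $1+\frac\eps2<e^\eps$ for $0<\eps\le1$, we conclude that $\dinf(\nu,\pi)<\eps$.

\smallskip
\noindent{\bf Bounding the number of operations.}
We have $\log w=d\log\frac Rr+2LR$ and
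$$\log\Delta^{-d}=d\log(2d)+d\log\left(1+\frac{2LR}d\right)\le d\log(2d)+2LR.$$
Hence $t+N=O(T)$. A stretch step takes $O(1)$ evaluations of $f$ and $O(md)$ arithmetic operations, which is within the cost of a Dikin step. The stated bounds follow.
\end{proof}

\section{Conclusion, limitations, and future work}

The passage from TV error to infinity-distance needs only a reversible move that is accepted with constant probability from every point and whose proposal has bounded density. On a convex body, the stretch step is such a move. We kept the walk of \cite{NR17} so that our bound can be compared directly with that of \cite{MV22}, and made no attempt to optimize the dependence on $m$ and $d$; Theorem \ref{thm:stretch} can equally be applied after a faster chain. Our running time is still polynomial in $LR$. It would be interesting to know whether an equally short argument can remove the Lipschitz assumption, a question raised in \cite{MV22}.

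\appendix

\section{A converter that does not evaluate $f$}\label{sec:converter}

Theorem 2.2 of \cite{MV22} assumes only a membership oracle for $K$ and independent samples from a distribution $\mu$ on $K$ that is close to $\pi$ in TV. Without values of $f$ there is no Metropolis filter, so here we follow \cite{MV22} and use a dilation small enough to leave $\pi$ nearly unchanged. Their rejection loop can still be avoided: if the outward move leaves $K$, make one inward move from a second sample.

\begin{theorem}\label{thm:converter}
Let $\eta=\frac\eps5$ and $s=\frac\eta{d+2LR}$, and suppose that
$$\|\mu-\pi\|_{\mathrm{TV}}\le\frac{\eta s^d}{w}=\frac\eps5\left(\frac{5R(d+2LR)}{\eps r}\right)^{-d}e^{-2LR}.$$
Draw $X,X'\sim\mu$ and $U,U'\sim\Unif(B)$ independently. Output $Y=U+\frac1{1-s}(X-U)$ if it lies in $K$, and otherwise output $Y'=U'+(1-s)(X'-U')$. Then the output lies in $K$ and its distribution $\nu$ satisfies $\dinf(\nu,\pi)\le\eps$.
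\end{theorem}

\noindent
The cost is at most two samples, one membership query and $O(d)$ arithmetic operations. The tolerance has $d+2LR$ where that of \cite{MV22} has $(d\log\frac Rr+LR)^2$.\footnote{The last factor is written $e^{-LR}$ in \cite{MV22}, where $\max\pi/\min\pi$ is bounded by $e^{LR}$. In a ball of radius $R$, the bound valid in general is $e^{2LR}$. This factor enters our proof only through \eqref{eq:floor}, and can be replaced there by any valid bound on $\max\pi/\min\pi$.}

\begin{proof}
Fix $y\in K$ and $\lambda\in\{1-s,\frac1{1-s}\}$, and consider the density of $U+\lambda(X-U)$ at $y$. Conditionally on $X$, it lies between $0$ and $s^{-d}/\Vol(B)\le ws^{-d}\pi(y)$, by \eqref{eq:floor}. So it changes by at most $\eta\pi(y)$ if we take $X\sim\pi$ in place of $X\sim\mu$. For $X\sim\pi$, conditioning on $U$ shows that it equals
$$\mathbb{E}\big[\lambda^{-d}\pi(x_U)\big],\qquad\text{where }x_U:=U+\tfrac1\lambda(y-U).$$
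If $x_U\notin K$, then $\pi(x_U)=0$; by convexity this cannot happen when $\lambda>1$. If $x_U\in K$, then $x_U$ is within distance $2Rs$ of $y$. As $(1-s)^de^{-2LRs}\ge1-\eta$, the ratio $\lambda^{-d}\pi(x_U)/\pi(y)$ then lies between $1-\eta$ and $\frac1{1-\eta}\le1+2\eta$. Hence the densities $q$ of $Y$ and $q'$ of $Y'$ satisfy
$$(1-2\eta)\pi\le q\le(1+3\eta)\pi\qquad\text{and}\qquad q'\le(1+3\eta)\pi\qquad\text{on }K.$$
Integrating the first inequality gives $\beta:=\mathbb{P}(Y\notin K)\le2\eta$. The point $Y'$ lies in $K$ by convexity and is independent of $Y$, so $\nu=q+\beta q'$ on $K$. Therefore
\[
e^{-\eps}\le1-2\eta\le\frac\nu\pi\le(1+2\eta)(1+3\eta)\le e^\eps.\qedhere
\]
\end{proof}

\end{document}
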